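\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dH}{\,d\mathscr{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sign}
\allowdisplaybreaks

\title{Limit Theorems for the Loss of Kernel Density Level Set Estimators over the Whole Bandwidth Range}
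\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The loss of a kernel estimator of a density level set is commonly taken to be a weighted volume of its symmetric difference with the true set. We determine when this loss is asymptotically equivalent to an $L^{p+1}$ error of the density estimator on the boundary of the level set. For a bandwidth $h\to0$ the condition is $nh^d\to\infty$ if $d\ge2$ and $nh^3\to\infty$ if $d=1$, and neither can be weakened. For $d\ge2$ we also prove a central limit theorem for the loss that covers undersmoothing, optimal smoothing and oversmoothing, and we show that the ratio of loss to risk tends to one uniformly over bandwidth matrices. It follows that a plug-in selector does asymptotically as well as the bandwidth that minimizes the realized loss.
\end{abstract}

\section{Introduction}

Let $f$ be a density on $\R^d$, $d\ge1$, and let $c>0$. The level set of $f$ at $c$ and its plug-in estimator are
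\[
\cL=\{y:f(y)\ge c\},\qquad \wh\cL=\{y:\wh f(y)\ge c\},
\]
where $\wh f$ is a kernel density estimator with sample size $n$ and bandwidth $h$. Given a weight $g\ge0$, the loss of $\wh\cL$ is
\[
D_n=\lambda_g(\cL\,\Delta\,\wh\cL)=\int_{\cL\Delta\wh\cL}g(y)\,dy .
\]
The choice $g\equiv1$ gives the volume of the symmetric difference. With $g=|f-c|$, the mean of $D_n$ is the excess risk.

Suppose that $g=q|f-c|^p$ near $\cM=\{f=c\}$, with $q$ continuous and positive. Put $w=q/\|\nabla f\|$ and
\begin{equation}\label{V}
V_n=\frac1{p+1}\int_\cM w(x)\,|\wh f(x)-f(x)|^{p+1}\dH(x),
\end{equation}
where $\mathscr H$ is surface measure. Qiao (2020, Theorem 3.1) proved that
\begin{equation}\label{equiv}
D_n=V_n\{1+o_p(1)\}
\end{equation}
under conditions that include $nh^{d+4}/\log n\to\infty$, or $nh^3/\log n\to\infty$ when $d=1$. Theorem 3.2 of that paper is a corresponding expansion of the risk $\E D_n$ for $nh^d/\log n\to\infty$, from which a bandwidth selector is derived. Risk expansions with $g=f$ are due to Samworth and Wand (2010), for univariate highest density regions, and to Doss and Weng (2018), for $d\ge2$.

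Two earlier papers study the loss itself at small bandwidths. For $d\ge2$ and almost every level, Cadre (2006) found the limit in probability of $\sqrt{nh^d}D_n$ when $nh^d/(\log n)^{16}\to\infty$ and $nh^{d+4}(\log n)^2\to0$. Mason and Polonik (2009) proved that $D_n$ is asymptotically normal for kernels of bounded support when $nh^d/\log n\to\infty$ and $nh^{d+2}$ has a finite limit, which must be zero if $d=1$. For a second order kernel the optimal bandwidth is of order $n^{-1/(d+4)}$. When $d\ge2$, it falls outside the range of all three theorems on the loss.

In this paper we treat the whole range of bandwidths. We show that (\ref{equiv}) holds for $d\ge2$ as soon as $h\to0$ and $nh^d\to\infty$, and for $d=1$ exactly when $nh^3\to\infty$. The risk expansion holds for $nh^d\to\infty$ in every dimension. These results allow arbitrary bandwidth matrices, discontinuous kernels and $C^1$ densities. We do not compare $\cM$ with the estimated boundary, which need not be a manifold. We work with the indicators of $\wh f(y)\ge c$, in coordinates adapted to $\E\wh f$, and so need no control of the derivatives of $\wh f$.

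We then go beyond first order. Under some further regularity, we extend the central limit theorem of Mason and Polonik to $nh^{d+2}\to\infty$. There the normalization changes, the bias enters the variance, and $D_n$ and $V_n$ have the same fluctuations. We also prove a version of the first order result that is uniform in the bandwidth. It yields optimality of data-driven bandwidths in the sense introduced by Stone (1984) for the integrated squared error.

Section 2 fixes notation. Section 3 states the results: Theorems \ref{risk} and \ref{loss} give the approximations of risk and loss, Theorem \ref{clt} the limit distribution, and Theorem \ref{unif} the uniform result. Section 4 discusses their scope. The proofs are in Section 5, and the appendix records the standard tools that they use.

\section{Notation and geometric preliminaries}

Let $X_1,X_2,\dots$ be independent with density $f$, and let $H$ be an invertible $d\times d$ matrix depending on $n$. We set
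\[
\wh f(y)=\frac1n\sum_{i=1}^nK_H(y-X_i),\qquad K_H(y)=|\det H|^{-1}K(H^{-1}y),
\]
and, suppressing the index $n$,
\[
h=\|H\|,\qquad N=n|\det H|,\qquad s^2=\frac{c\|K\|_2^2}{N},\qquad b=\E\wh f-f .
\]
Here $\|H\|$ is the operator norm. A scalar bandwidth has $N=nh^d$. The function
\[
\rho(z)=\|K\|_2^{-2}\int K(v)K(v+z)\,dv
\]
is even, continuous and positive definite. It vanishes at infinity, and $|\rho(z)|<1$ for $z\ne0$.

We write $\lambda$ for Lebesgue measure, $\mathscr H$ for $(d-1)$-dimensional Hausdorff measure (counting measure if $d=1$), and $\I$ for an indicator. The variable $Z$ is standard normal, with density $\phi$ and distribution function $\Phi$. The relation $a_n\asymp a_n'$ means that the ratio is bounded away from zero and infinity. Formula (\ref{equiv}) means that $\P(|D_n-V_n|\le\epsilon V_n)\to1$ for every $\epsilon>0$.

Under assumption (F1) below, $f$ is bounded and vanishes at infinity, and $\cM$ is a compact $C^1$ hypersurface. Its tangent space at $x$ is denoted by $T_x\cM$. For a small $\delta\in(0,c/2)$ put $\cI=\{|f-c|\le\delta\}$. There is a bi-Lipschitz $C^1$ diffeomorphism $\Psi:\cM\times[-\delta,\delta]\to\cI$ with
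\begin{equation}\label{collar}
\Psi(x,0)=x,\qquad f(\Psi(x,t))=c+t,\qquad dy=J(x,t)\,dt\dH(x),
\end{equation}
where $J$ is continuous and $J(x,0)=1/\|\nabla f(x)\|$. To construct it, mollify $\nabla f$ to obtain a smooth vector field along which $f$ has positive derivative near $\cM$. Follow its flow from $x$, and use $f-c$ as the parameter on each flow line. The value of $J(x,0)$ follows from $\nabla f\cdot\partial_t\Psi=1$.

\section{Main results}

\subsection{Assumptions and comments}

\begin{itemize}
\item[\bf(F1)] $f$ is continuously differentiable with bounded gradient, $\cM\neq\emptyset$, and $\nabla f\ne0$ on $\cM$.
\item[\bf(G1)] $g\ge0$ is the sum of a bounded function and an integrable function. For some real $p\ge0$ and some continuous $q>0$, we have $g=q|f-c|^p$ in a neighborhood of $\cM$.
\item[\bf(K1)] $K$ is bounded, $\int K=1$, and $\int\|z\||K(z)|\,dz<\infty$.
\item[\bf(H1)] $h\to0$ and $N\to\infty$.
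\end{itemize}

\begin{remark}\label{remass}
a) The assumptions of Qiao (2020) imply these whenever $g$ is bounded or integrable. In the notation of that paper, $w=g^{(p)}/\|\nabla f\|^{p+1}$. If $\wh f$ is uniformly consistent, as it is there, the values of $g$ away from $\cM$ do not affect (\ref{equiv}). For the risk some growth condition is necessary: with Gaussian $f$ and $K$ and $g(y)=e^{\|y\|^3}$, the risk is infinite for small $h$.

b) By the \emph{smooth setting} we mean the following one, taken from Qiao (2020). The matrix $H=\mathrm{diag}(h_1,\dots,h_d)$ has positive diagonal, $K$ is a symmetric product kernel of order $\nu\ge2$ with $\nu$th marginal moment $\mu_\nu$, and $f$ has bounded continuous derivatives up to order $\nu$. Taylor's formula then gives, uniformly on $\cM$,
\begin{equation}\label{bias}
b=\beta_H+o(h^\nu),\qquad \beta_H=\frac{\mu_\nu}{\nu!}\sum_{j=1}^dh_j^\nu\,\partial_j^\nu f .
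\end{equation}
The nondegeneracy condition of that paper can be written as

\smallskip\noindent{\bf(F2)} $\int_\cM\beta_H^2\dH\ge c_1h^{2\nu}$ for some $c_1>0$ and all such $H$.
\end{remark}

\subsection{Asymptotic expressions of the risk and the loss}

Define the deterministic quantity
\[
R_n=\frac1{p+1}\int_\cM w(x)\,\E|sZ+b(x)|^{p+1}\dH(x).
\]

\begin{theorem}\label{risk}
Under (F1), (G1), (K1) and (H1), we have $\E D_n/R_n\to1$ and $\E V_n/R_n\to1$.
\end{theorem}

In the smooth setting, substituting (\ref{bias}) gives Theorem 3.2 of Qiao (2020). The logarithmic conditions and the requirement $h_i\asymp h_j$ are no longer needed. Since the error in Theorem \ref{risk} is relative, the result also identifies the leading term when $\beta_H$ vanishes on $\cM$.

\begin{theorem}\label{loss}
Assume (F1), (G1), (K1) and (H1).
\begin{itemize}
\item[(i)] If $d\ge2$, then $\E|D_n-R_n|+\E|V_n-R_n|=o(R_n)$. In particular, (\ref{equiv}) holds.
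\item[(ii)] If $d=1$, then (\ref{equiv}) holds if and only if $nh^3\to\infty$.
\end{itemize}
\end{theorem}

The condition $N\to\infty$ cannot be relaxed for any density or kernel.

\begin{proposition}\label{nec}
Assume (F1), (K1), $h\to0$ and $\liminf N<\infty$. Then each of the statements (\ref{equiv}) and $\E D_n/R_n\to1$ fails for some bounded $g$ satisfying (G1).
\end{proposition}

\subsection{Asymptotic normality of the loss}

Let $r=s+\sup_\cM|b|$. We use two further assumptions.

\begin{itemize}
\item[\bf(K2)] $\int zK(z)\,dz=0$, and one of the following holds.

(a) $K$ has bounded support.

(b) $K$ is continuously differentiable, $|K(z)|=O(\|z\|^{-k})$ for every $k$, and $N/(\log n)^2\to\infty$.
\item[\bf(H2)] $\|H\|\|H^{-1}\|=O(1)$, and the sequence of functions $b/r$ is relatively compact in $C(\cM)$.
\end{itemize}

\begin{theorem}\label{clt}
Assume (F1), (G1), (K1), (K2), (H1) and (H2), with $g$ bounded. If $d=1$, assume also that $nh^3\to0$. Then
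\begin{equation}\label{cltmain}
\Var D_n\asymp\frac{h^ds^2r^{2p}}{h+s}\qquad\text{and}\qquad
\frac{D_n-\E D_n}{\sqrt{\Var D_n}}\xrightarrow{\;d\;}Z .
\end{equation}
If $nh^{d+2}\to\infty$, then $\Var(D_n-V_n)=o(\Var D_n)$. If in addition $H/h\to H_0$ and $b/s\to\beta_0$ uniformly on $\cM$, then
\begin{equation}\label{sigma}
\frac{\Var D_n}{h^{d-1}s^{2p+2}}\to
\int_\cM\frac{w(x)^2}{(p+1)^2}\int_{T_x\cM}\Cov\big(|Z+\beta_0(x)|^{p+1},|Z_z+\beta_0(x)|^{p+1}\big)\,dz\dH(x),
\end{equation}
where $(Z,Z_z)$ is standard bivariate normal with correlation $\rho(H_0^{-1}z)$.
\end{theorem}

\begin{remark}
a) The compactness condition in (H2) is automatic if $nh^{d+2}=O(1)$, because then $\sup_\cM|b|=o(h)=o(s)$. In the smooth setting the functions $\beta_H$ lie in a fixed finite dimensional space. By (\ref{bias}), the condition then holds whenever $nh^{d+2\nu}=O(1)$, and under (F2) it holds at every bandwidth. Case (b) of (K2) includes the Gaussian kernel.

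b) For $nh^{d+2}=O(1)$ the variance is of order $h^ds^{2p+1}$, as found by Mason and Polonik (2009). For $nh^{d+2}\to\infty$ it is of order $h^{d-1}s^2r^{2p}$. The change occurs when the width $s$ of the band swept by the estimated boundary falls below the correlation length $h$.

c) For $g=|f-c|$ and $H=hI_d$, the limit in (\ref{sigma}) is
\[
\int_\cM\frac1{\|\nabla f(x)\|^2}\int_{T_x\cM}\Big\{\tfrac12\rho(z)^2+\beta_0(x)^2\rho(z)\Big\}\,dz\dH(x).
\]
With $d\ge2$, $\nu=2$ and $h\asymp n^{-1/(d+4)}$, the loss has mean of order $n^{-4/(d+4)}$ and standard deviation of order $n^{-(d+7)/(2d+8)}$.
\end{remark}

\subsection{Data-driven bandwidths}

We now display the dependence on $H$. Let $N_n\to\infty$, let $h_n$ satisfy $\log(1/h_n)/\log\log n\to\infty$, and suppose that the set
\[
\cB_n=\{H:\ \|H\|\le h_n,\ n|\det H|\ge N_n\}
\]
is nonempty.

\begin{theorem}\label{unif}
Let $d\ge2$. Assume (F1), (G1) and (K1), with $g$ bounded and $K$ H\"older continuous. Then
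\[
\sup_{H\in\cB_n}\Big|\frac{D_n(H)}{R_n(H)}-1\Big|\to0\quad\text{almost surely.}
\]
\end{theorem}

In the smooth setting with $g=|f-c|$, the approximate excess risk is
\[
\wt R_n(H)=\frac12\int_\cM\frac{s^2+\beta_H^2}{\|\nabla f\|}\dH .
\]
Under (F2) it has a unique minimizer $\wt H$, whose diagonal entries are constant multiples of $n^{-1/(d+2\nu)}$ (Qiao, 2020, Theorem 3.3). Let $\cB_n'$ consist of the positive diagonal matrices in $\cB_n$. Take $N_n=n^{o(1)}$ and $h_n=n^{-o(1)}$, so that $\cB_n'$ eventually contains every bandwidth of optimal order.

\begin{corollary}\label{oracle}
Assume the conditions of Theorem \ref{unif}, the smooth setting and (F2), and let $g=|f-c|$. If $\wh H$ is a data-driven diagonal matrix with $\wh H\wt H^{-1}\to I_d$ in probability, then
\[
\frac{D_n(\wh H)}{\inf_{H\in\cB_n'}D_n(H)}\to1\quad\text{in probability.}
\]
\end{corollary}

Theorem 3.5 of Qiao (2020) gives conditions under which the plug-in selector of that paper satisfies $\wh H\wt H^{-1}\to I_d$. No sample splitting is needed in the corollary.

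\section{Discussion}

The two thresholds in Theorem \ref{loss} have different origins. Along a single curve crossing $\cM$, the loss is determined by the value of $\wh f$ on $\cM$ only if the noise is nearly constant across the band, that is, if $s=o(h)$. For $d=1$ this is the condition $nh^3\to\infty$. For $d\ge2$, averaging along $\cM$ removes the discrepancy at first order. The condition $s=o(h)$ returns in Theorem \ref{clt} as the one under which $V_n$ also captures the fluctuations.

The bandwidth conditions in Theorems \ref{risk} and \ref{loss} are sharp, but we make no such claim for (K2), (H2) or the condition on $h_n$. In particular, Theorem \ref{clt} does not cover bandwidth matrices with unbounded condition number. It centers the loss at its exact mean, and replacing $\E D_n$ by $R_n$ would require a higher order expansion. We have not treated highest density regions, where the level is also estimated.

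\section{Proofs}

Throughout, $n$ is large, and $C,c_1,c_2$ are positive constants that do not depend on $n$ or $H$. Put
\[
m=\E\wh f-c,\qquad\xi=\wh f-\E\wh f,\qquad\bar f=|K_H|*f,\qquad\psi(t)=|t|^p\sgn t,\qquad\wt g=g\sgn(f-c).
\]
We have $\|\bar f\|_\infty+\int g\bar f\le C$, $\|\nabla m\|_\infty\le C$ and $\|b\|_\infty\le Ch$. Also $\nabla b=K_H*\nabla f-\nabla f\to0$ uniformly on $\cI$. A \emph{Poisson sample} is a Poisson process with intensity $nf$. When $\wh f$ is computed from it, with the same factor $1/n$, the mean of $\wh f$ is unchanged.

\begin{lemma}\label{noise}
Under (F1), (K1) and (H1), the following hold for both the i.i.d.\ sample and the Poisson sample.
\begin{itemize}
\item[(a)] $\P(|\xi(y)|\ge su)\le C\bar f(y)e^{-u}$ for $y\in\R^d$ and $u\ge1$.
\item[(b)] Let $y_1,\dots,y_k$ depend on $n$, with $f(y_i)\to c$ and $\rho(H^{-1}(y_j-y_i))\to\rho_{ij}$. Then $(\xi(y_i)/s)_{i\le k}$ converges in law to a centered normal vector with covariances $\rho_{ij}$.
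\end{itemize}
\end{lemma}

\begin{proof}
The summands of $\wh f(y)/s$ are bounded by $Cs$, and their second moments add up to at most $C\bar f(y)$. Hence $\E e^{\pm\xi(y)/s}\le e^{C\bar f(y)}$, and so $\E\cosh(\xi(y)/s)-1\le C\bar f(y)$. Markov's inequality gives (a). The covariance of $\xi(y_i)/s$ and $\xi(y_j)/s$ is
\[
\frac1{c\|K\|_2^2}\int K(z)K\big(z+H^{-1}(y_j-y_i)\big)f(y_i-Hz)\,dz+O(|\det H|)\to\rho_{ij}.
\]
Lindeberg's condition holds because $s\to0$, and (b) follows.
\end{proof}

Part (b) applies to arbitrary sequences of points. By passing to subsequences, the normal approximations that it gives are therefore uniform in the points. We use this without further comment.

\medskip\noindent\emph{A decomposition of the loss.}
By (\ref{collar}), $\partial_tm(\Psi(x,t))=1+o(1)$ uniformly, and $m(x)=b(x)$ on $\cM$. We may thus replace the coordinate $t$ by $u=m/s$. The points of $\cI$ are then written $Y(x,u)$, where $m(Y(x,u))=su$ and, uniformly,
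\[
t=(su-b(x))\{1+o(1)\},\qquad \partial_ut=s\{1+o(1)\}.
\]
The range of $u$ contains $[-\delta/(2s),\delta/(2s)]$. Outside $\cI$ we have $|m|\ge\delta/2$, and $m$ has the sign of $f-c$. In these coordinates $\wt g(y)\,dy=s\,\omega(x,u)\,du\dH(x)$, where
\begin{equation}\label{omega}
|\omega(x,u)|\le C(s+|b(x)|)^p(1+|u|)^p,\qquad
\omega(x,u)=w(x)\psi(su-b(x))\{1+o(1)\}.
\end{equation}
The second relation is uniform on $\cM\times[-A,A]$ for each fixed $A$. Define
\begin{align*}
\zeta(y)&=\I\{m(y)\ge0\}-\I\{m(y)+\xi(y)\ge0\},& T(S)&=\int_S\wt g\,\zeta\,dy,\\
\zeta^*(x,u)&=\I\{u\ge0\}-\I\{su+\xi(x)\ge0\},& V^0&=\frac1{p+1}\int_\cM w|b|^{p+1}\dH .
\end{align*}
Since $D_n=\int\wt g\,(\I\{f\ge c\}-\I\{\wh f\ge c\})$ and $\psi$ is the derivative of $|t|^{p+1}/(p+1)$,
\begin{align}
D_n&=D^0+T(\R^d),\label{decD}\\
V_n&=V^0+s\int_\cM\int_\R w(x)\psi(su-b(x))\,\zeta^*(x,u)\,du\dH(x),\label{decV}\\
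R_n&=V^0+s\int_\cM\int_\R w(x)\psi(su-b(x))\big(\I\{u\ge0\}-\Phi(u)\big)\,du\dH(x).\label{decR}
\end{align}
Here $D^0=\lambda_g(\cL\Delta\{m\ge0\})$ is deterministic. Over $x\in\cM$, the set $\cL\Delta\{m\ge0\}$ is the interval between $t=0$ and $t=-b(x)\{1+o(1)\}$. Hence $D^0=V^0\{1+o(1)\}$. Note also that
\begin{equation}\label{Rorder}
R_n\asymp\int_\cM(s+|b|)^{p+1}\dH\ge c_1s^{p+1}.
\end{equation}
By Lemma \ref{noise}(a),
\begin{equation}\label{tails}
\E|\zeta(Y(x,u))|+\E|\zeta^*(x,u)|\le Ce^{-|u|},\qquad
\E|\zeta(y)|\le C\bar f(y)e^{-\delta/(2s)}\quad(y\notin\cI).
\end{equation}

\begin{proof}[Proof of Theorem \ref{risk}]
For $A\ge1$ let $\Omega_A=\{(x,u):|u|\le A,\ |b(x)|\le As\}$. By (\ref{tails}), $\E|T(\R^d\setminus\cI)|=o(s^{p+1})$. Where $|b|>As$ we have $s(s+|b|)^p\le(s+|b|)^{p+1}/A$. Combining this with (\ref{omega}), (\ref{Rorder}) and (\ref{tails}), we see that restricting the integrals in (\ref{decD})--(\ref{decR}) to $\Omega_A$ changes each by at most
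\begin{equation}\label{core}
\{C/A+o(1)\}R_n\quad\text{in }L^1(\P).
\end{equation}
On $\Omega_A$ we have $s\omega=s^{p+1}\{w\psi(u-b/s)+o(1)\}$, and the factor in braces is bounded. By Lemma \ref{noise}(b), both $\E\zeta(Y(x,u))$ and $\E\zeta^*(x,u)$ converge uniformly on $\Omega_A$ to $\I\{u\ge0\}-\Phi(u)$. The expectations of the three restricted integrals therefore differ by $o(s^{p+1})$. Let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loss}]
(i) Fix $x\ne x'$ in $\cM$ and $u,u'\in[-A,A]$. Then $Y(x,u)\to x$ and $Y(x',u')\to x'$. Since $\|H^{-1}z\|\ge\|z\|/h$, Lemma \ref{noise}(b) shows that the covariance of $\zeta(Y(x,u))$ and $\zeta(Y(x',u'))$ tends to zero. The same holds for $\zeta^*$. For $d\ge2$ the diagonal of $\cM\times\cM$ is a null set. By dominated convergence, the integrals over $\Omega_A$ in (\ref{decD}) and (\ref{decV}) have variance $o(s^{2p+2})$. The claim follows from (\ref{core}) and Theorem \ref{risk}.

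(ii) Here $\cM$ is finite and $nh^3\asymp(h/s)^2$. Suppose first that $h/s\to\infty$. On $\Omega_A$ we have $|Y(x,u)-x|\le CAs=o(h)$, so $(\xi(Y(x,u)),\xi(x))/s$ converges in law to $(Z,Z)$. Hence $\E|\zeta(Y(x,u))-\zeta^*(x,u)|\to0$, and (\ref{core}) gives $\E|D_n-V_n|=o(R_n)$. Now let $x\in\cM$ maximize $|b|$. Along any subsequence on which $|b(x)|/s$ converges in $[0,\infty]$, the ratio $|b(x)+\xi(x)|/(s+|b(x)|)$ has a limit law without an atom at zero. Thus $R_n/V_n=O_p(1)$, and (\ref{equiv}) follows.

Conversely, suppose that $h/s$ converges to a finite limit along a subsequence. Since $|b|\le Ch$, we may assume that $b(x)/s\to\beta(x)$ for each $x\in\cM$. Fix $x_0\in\cM$ and let $U=[\beta(x_0)+1,\beta(x_0)+2]$. For $u\in U$ the point $Y(x_0,u)$ lies in $\cL$, so
\[
D_n\ge D':=c_1s^{p+1}\int_U\I\{su+\xi(Y(x_0,u))<0\}\,du .
\]
For $0<\epsilon\le1$ let $E_n=\{\max_\cM|b+\xi|\le\epsilon s\}$. By Lemma \ref{noise}(b), $\P(E_n)\to\pi_\epsilon>0$.

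For $u\in U$, the ratio $|Y(x_0,u)-x_0|/h$ has a limit in $(0,\infty]$ that is bounded below. The limiting correlation of $\xi(Y(x_0,u))$ with $\xi(x_0)$ is thus bounded away from $\pm1$, and its limiting correlation with $\xi(x)$ is zero for the other $x\in\cM$. Conditioning on the values at $\cM$ in the normal limit gives
\[
\liminf s^{-p-1}\E(D'\I_{E_n})\ge c_2\pi_\epsilon,
\]
with $c_2$ independent of $\epsilon$. On $E_n$, however, $V_n\le C(\epsilon s)^{p+1}$. As $D'/s^{p+1}$ is bounded, (\ref{equiv}) would imply $c_2\pi_\epsilon\le C\epsilon^{p+1}\pi_\epsilon$. This is false for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
Pass to a subsequence with $N$ bounded. Choose $\ell$ such that $\|f\|_\infty\int_{\|z\|>\ell}|K|\le c/4$. For any $y$, the set $\{y-Hz:\|z\|\le\ell\}$ has probability $O(1/n)$. It therefore contains no observation with probability at least $c_1$. Given this event, the conditional mean of $|\wh f(y)|$ is at most $c/2$. Hence $\P(\wh f(y)<c)\ge c_1/2$.

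Let $B$ be a closed ball in $\{f>c\}$, and compare the weights $\I_\cI$ and $\I_\cI+\I_B$. They satisfy (G1) and have the same $V_n$ and $R_n$. Their losses are bounded and differ by $\lambda(B\setminus\wh\cL)$, whose mean is bounded away from zero. So neither statement can hold for both weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Put $\vartheta=h^d/(h+s)$ and $\tau^2=s^2r^{2p}\vartheta$. The assumptions give $\vartheta\to0$ and $nh^{d+2}\asymp(h/s)^2$. Since $\int zK=0$, we also have $\sup_\cI|b|=o(h)$. By (H2), every subsequence has a further subsequence along which
\[
H/h\to H_0,\qquad h/s\to\kappa\in[0,\infty],\qquad s/r\to\alpha,\qquad b/r\to\beta\ \text{ in }C(\cM).
\]
Here $H_0$ is invertible and $\alpha+\|\beta\|_\infty=1$. For (\ref{cltmain}) it suffices to show that, along a still further subsequence,
\begin{equation}\label{goal}
\Var D_n/\tau^2\to\Sigma^2\in(0,\infty),\qquad(D_n-\E D_n)/\tau\xrightarrow{\;d\;}\Sigma Z .
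\end{equation}
As in Beirlant and Mason (1995) and Mason and Polonik (2009), we work first with a Poisson sample. We return to the i.i.d.\ sample by means of Lemma \ref{ratio}. Steps 2--5 assume (K2)(a).

\emph{Step 1.} We begin with a variance bound. Let $\ell\ge1$ and $\ell h\to0$. Suppose that $\eta(x,u)$ is determined by the sample points within distance $\ell h$ of $Y(x,u)$, and that $\E\eta(x,u)^2\le\epsilon^2r^{2p}e^{-|u|/4}$ for the Poisson sample. Then, for both samples,
\begin{equation}\label{varbound}
\Var\Big(s\iint\eta(x,u)\,du\dH(x)\Big)\le C\ell^d\epsilon^2\tau^2 .
\end{equation}
For the Poisson sample, $\eta(x,u)$ and $\eta(x',u')$ are independent unless $\|Y(x,u)-Y(x',u')\|\le2\ell h$. This inequality forces $\|x-x'\|\le C\ell h$ and $|u-u'|\le C\ell h/s$. The integral of $e^{-|u'|/8}$ over such $(x',u')$ is at most
\[
C(\ell h)^{d-1}\min(1,\ell h/s)\le C\ell^d\vartheta .
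\]
Bounding each covariance by the Cauchy--Schwarz inequality gives (\ref{varbound}).

For the i.i.d.\ sample, split the integral by a hyperplane that has probability $1/2$ on each side. Each part depends only on the points in a set of probability at most $3/4$. By Lemma \ref{ratio}, its second moment about its Poisson mean is at most $C$ times its Poisson variance. This proves (\ref{varbound}).

If $\kappa=\infty$, then $\vartheta\sim h^{d-1}$ and the restriction on $u'$ is not needed. In that case (\ref{varbound}) also holds when $\eta(x,u)$, $u\in\R$, is determined by the points within $\ell h$ of $x$.

\emph{Step 2.} We prove (\ref{goal}), apart from $\Sigma>0$. Let $B_A=\{|m|\le As\}$. By (\ref{omega}), (\ref{tails}) and (\ref{varbound}),
\begin{equation}\label{outer}
\Var T(\cI\setminus B_A)\le Ce^{-A/2}\tau^2 .
\end{equation}
The argument of Step 1, applied in the original coordinates, gives
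\[
\Var T(\R^d\setminus\cI)\le Ch^d\int g^2\bar f\,e^{-\delta/(2s)}\,dy=o(\tau^2).
\]

Consider $T(B_A)/\tau$ for the Poisson sample, and divide $\R^d$ into cubes $Q$ of side $h$. As in Step 1, $\lambda(B_A\cap Q)\le C_As\vartheta$. The contribution of $Q$ is thus bounded by
\[
C_Ar^p\lambda(B_A\cap Q)/\tau\le C_A\vartheta^{1/2},
\]
and the left-hand sides add up to at most $C_A\vartheta^{-1/2}$. The contributions have a dependency graph of bounded degree, and a joint cumulant vanishes unless its indices form a connected set (cf.\ Janson, 1988). Hence the $k$th cumulant of $T(B_A)/\tau$ is $O(\vartheta^{k/2-1})$ for $k\ge2$. Pass to a subsequence along which its variance converges, to $\Sigma_A^2$ say, for every integer $A$. All its centered moments then converge to those of $\Sigma_AZ$.

The variable $T(B_A)$ depends only on the points in a set whose probability tends to zero. The density $\Lambda$ in Lemma \ref{ratio} thus satisfies $\Lambda\le1+o(1)$ and $\E\Lambda=1$, whence $\E(\Lambda-1)^2\to0$. By the Cauchy--Schwarz inequality, the moments about the Poisson mean have the same limits for the i.i.d.\ sample. In particular, the two means of $T(B_A)$ differ by $o(\tau)$. By (\ref{outer}), $\Sigma_A$ has a finite limit $\Sigma$, and (\ref{goal}) follows on letting $A\to\infty$.

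\emph{Step 3.} We show that $\Sigma>0$ when $\kappa<\infty$. In this case $\sup_\cI|b|=o(s)$, so $r\sim s$. Write the Poisson variance of $T(B_A)$ as a double integral over $y=Y(x,u)$ and $y'=y+Hz$, where $z$ ranges over a bounded set. With $e_x=\kappa H_0^T\nabla f(x)$, both $m(y')/s$ and $(f(y')-c)/s$ converge to $u+e_x\cdot z$. We apply Lemma \ref{noise}(b) and dominated convergence, and then let $A\to\infty$. With $\Gamma$ as in Lemma \ref{mehler}, this gives
\begin{equation}\label{S1}
\Sigma^2=(1+\kappa)|\det H_0|\int_\cM qw\int_{\R^d}\int_\R\psi(u)\psi(u+e_x\cdot z)\,\Gamma_{\rho(z)}(u,u+e_x\cdot z)\,du\,dz\dH(x).
\end{equation}
Put $\psi_k=\psi\,\phi^{(k-1)}$. By Lemma \ref{mehler}, the inner double integral equals
\[
\sum_{k\ge1}\frac1{k!}\int_{\R^d}\rho(z)^k\int_\R\psi_k(u)\psi_k(u+e_x\cdot z)\,du\,dz .
\]
Each term is the integral of a continuous, integrable, positive definite function of $z$, and so is nonnegative. The first term is
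\[
\|K\|_2^{-2}\int_\R\Big(\int K(z)\psi_1(u+e_x\cdot z)\,dz\Big)^2du .
\]
It is positive, because the Fourier transform of $\psi_1$ is a nonzero entire function and that of $K$ does not vanish near the origin.

\emph{Step 4.} We show that $\Sigma>0$ when $\kappa=\infty$. Now $d\ge2$, $\tau^2\sim h^{d-1}s^2r^{2p}$, and $\|Y(x,u)-x\|=o(h)$ uniformly for $|u|\le A$. Write the Poisson variance of $T(B_A)$ as an integral over $(x,u)$ and $(x',u')$. Only pairs with $\|x-x'\|\le Ch$ contribute. Representing $\cM$ near $x$ as a graph over $T_x\cM$, we have
\[
x'=x+hz+o(h),\qquad d\mathscr H(x')=h^{d-1}\{1+o(1)\}\,dz,\qquad z\in T_x\cM .
\]
The covariance of the two values of $\zeta$ converges to $\Gamma_{\rho(H_0^{-1}z)}(u,u')$. By (\ref{omega}), $\omega(x',u')/r^p\to w(x)\psi(\alpha u'-\beta(x))$ for almost every $u'$, and likewise for $\omega(x,u)$, unless $p=\alpha=\beta(x)=0$.

Suppose first that $p+\alpha>0$. Dominated convergence and Lemma \ref{mehler} give
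\begin{equation}\label{S2}
\Sigma^2=\int_\cM w(x)^2\sum_{k\ge1}\frac{\gamma_k(x)^2}{k!}\int_{T_x\cM}\rho(H_0^{-1}z)^k\,dz\dH(x),
\end{equation}
where $\gamma_k(x)=\int\psi(\alpha u-\beta(x))\phi^{(k-1)}(u)\,du$. The integrals over $T_x\cM$ are nonnegative, by positive definiteness. The one with $k=2$ is clearly positive. The one with $k=1$ is a positive multiple of the squared $L^2$ norm of a one-dimensional marginal of $K$, and is positive since $\int K\ne0$. If $\beta(x)\ne0$, then $\gamma_1(x)=\E\psi(\alpha Z-\beta(x))\ne0$. If $\beta\equiv0$, then $\alpha=1$ and $\gamma_2=-\E|Z|^{p+1}\ne0$. Hence $\Sigma>0$.

Suppose next that $p=\alpha=0$. Write $T(B_A)=T_0+T_1$, where $T_0$ is the part over the closed set $\cM_0=\{\beta=0\}$. A fixed $x\notin\cM_0$ is eventually farther than $Ch$ from $\cM_0$. So $\Cov(T_0,T_1)=o(\tau^2)$ by dominated convergence, and the previous computation applies to $T_1$. Thus $\Sigma^2$ is at least the right-hand side of (\ref{S2}) with $\cM\setminus\cM_0$ in place of $\cM$. This is positive because $\|\beta\|_\infty=1$.

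If $b/s\to\beta_0$, then $\alpha>0$ and $\beta=\alpha\beta_0$. The last assertion of Lemma \ref{mehler} and the symmetry of $Z$ turn (\ref{S2}) into (\ref{sigma}).

\emph{Step 5.} We compare $D_n$ with $V_n$ when $\kappa=\infty$. By (\ref{varbound}), the part of (\ref{decV}) with $|u|>A$ obeys the bound in (\ref{outer}). For $|u|\le A$ put
\[
\eta(x,u)=\omega(x,u)\zeta(Y(x,u))-w(x)\psi(su-b(x))\zeta^*(x,u).
\]
This variable is determined by the points within $Ch$ of $x$. Since $\|Y(x,u)-x\|=o(h)$, Lemma \ref{noise}(b) and (\ref{omega}) give $\E\eta^2=o(r^{2p})$ uniformly. Applying (\ref{varbound}) and letting $A\to\infty$, we obtain $\Var(D_n-V_n)=o(\tau^2)$.

\emph{Step 6.} Finally, assume (K2)(b). The variable $T(\R^d\setminus\cI)$ is bounded, because $\lambda(\wh\cL)$ and $\lambda\{m\ge0\}$ are at most $\|K\|_1/c$. By (\ref{tails}), its second moment is $O(e^{-\delta/(2s)})$. This is smaller than any power of $n$, and hence is $o(\tau^2)$.

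Let $K^\ell$ be the multiple of $K\,\I\{\|z\|\le\ell\}$ that has the same $L^2$ norm as $K$, for large $\ell\in\{2^j\}$. Let $\xi^\ell$ be the centered estimator with kernel $K^\ell$. Define $\zeta^\ell$ and $T^\ell=\int_\cI\wt g\,\zeta^\ell$ with $\xi^\ell$ in place of $\xi$, keeping $m$ unchanged. Lemma \ref{noise}(a) holds uniformly in $\ell$, and Steps 2--5 apply to $T^\ell$ for each fixed $\ell$. The correlation functions of the $K^\ell$ converge to $\rho$ and are bounded by $C(1+\|z\|)^{-d-1}$. So the expressions (\ref{S1}) and (\ref{S2}), and the lower bound in Step 4, converge as $\ell\to\infty$ to those for $K$. The limits are positive by the same arguments. It remains to show that
\begin{equation}\label{trunc}
\limsup_{n\to\infty}\Var(T(\cI)-T^\ell)/\tau^2\le C\ell^{-2},
\end{equation}
together with the same bound for the integral in (\ref{decV}) when $\kappa=\infty$.

For both samples we have
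\begin{equation}\label{anti}
\sup_{y\in\cI}\sup_{a\in\R}\P(|\xi(y)-a|\le\epsilon s)\le C\epsilon+Ce^{-c_1N}.
\end{equation}
Indeed, $\nabla K\ne0$ on some ball. The law of $K(H^{-1}(y-X_1))$ therefore dominates $c_2|\det H|$ times the uniform law on a fixed interval. Except with probability $Ce^{-c_1N}$, at least $c_2N/2$ summands of $N\wh f(y)$ come from this component. Conditionally on the other summands, their sum has density at most $CN^{-1/2}$. This proves (\ref{anti}).

For every $k$ we have $\E(\xi(y)-\xi^\ell(y))^2\le C_ks^2\ell^{-k}$. By Chebyshev's inequality and (\ref{anti}), it follows that $\P(\zeta(y)\ne\zeta^\ell(y))\le C_k\ell^{-k}$ for $y\in\cI$, $\ell\le n$ and every $k$. Taking the geometric mean with (\ref{tails}) gives
\[
\E(\zeta-\zeta^\ell)^2(Y(x,u))\le C_k\ell^{-k}e^{-|u|/2}\qquad\text{for every }k .
\]
Now (\ref{varbound}) yields $\Var(T^{2\ell}-T^\ell)\le C\ell^{-2}\tau^2$ for $\ell\le h^{-1/2}$. For the first dyadic $\ell'>h^{-1/2}$, Minkowski's inequality bounds the $L^2$ norm of $T(\cI)-T^{\ell'}$ by $C_ksr^ph^{k/4}=o(\tau)$, if $k>2d$. Summing the standard deviations proves (\ref{trunc}). The same estimates hold for $\zeta^*$, since (\ref{anti}) is uniform in $a$.
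\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Every sequence $H\in\cB_n$ satisfies (H1). The $o(1)$ terms in Theorem \ref{risk} and its proof are therefore uniform over $\cB_n$. Call a bound \emph{negligible} if it is smaller than every power of $n$, uniformly over $\cB_n$. Note that $s\ge c_1n^{-1/2}$ and $R_n\ge c_1n^{-(p+1)/2}$.

\emph{Step 1.} We discretize the bandwidths, as in Marron and H\"ardle (1986). H\"older continuity and (K1) imply that $|K(z)|\le C(1+\|z\|)^{-a}$ for some $a>0$. Indeed, $|K|\ge|K(z)|/2$ on a ball around $z$ whose radius is a constant times a fixed power of $|K(z)|$, while $\int\|v\||K(v)|\,dv<\infty$.

On $\cB_n$ we have $\|H^{-1}\|\le n$ and $|\det H|\ge1/n$. Let $H,H'\in\cB_n$ satisfy $\|H-H'\|\le n^{-k}$. Use H\"older continuity for $\|y\|\le n^{k/2}$ and the decay of $K$ elsewhere. For a large fixed $k$, this gives $\|K_H-K_{H'}\|_\infty\le1/n$. Hence $\|\wh f_H-\wh f_{H'}\|_\infty\le1/n$, and $R_n(H')/R_n(H)\to1$ uniformly. The set $\cB_n$ has an $n^{-k}$-net with $O(n^{kd^2})$ elements.

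\emph{Step 2.} We bound the loss from both sides by Lipschitz functionals. Fix $\epsilon\in(0,1)$ and $H$ in the net. With $\varphi(u)=\min\{1,\max(u,0)\}$, put
\[
\chi_\pm=\varphi\Big(\frac{\wh f_H-c}{\epsilon s}\pm2\Big),\qquad
F_\pm=\int_\cL g\,(1-\chi_\mp)+\int_{\R^d\setminus\cL}g\,\chi_\pm .
\]
Since $1/n\le\epsilon s$, we have $F_-\le D_n(H')\le F_+$ for all $H'\in\cB_n$ within $n^{-k}$ of $H$. Moreover,
\[
F_+-F_-\le\int g\,\I\{|m+\xi|\le3\epsilon s\}\,dy .
\]
By Lemma \ref{noise}, the probability of this event at $Y(x,u)$ is at most $Ce^{-|u|}$, and for bounded $u$ it is at most $C\epsilon+o(1)$. The part outside $\cI$ has mean $o(s^{p+1})$. By (\ref{omega}) and (\ref{Rorder}), $\E(F_+-F_-)\le C\sqrt\epsilon R_n$ for large $n$. Theorem \ref{risk} now gives
\begin{equation}\label{meanF}
|\E F_\pm-R_n|\le C\sqrt\epsilon R_n .
\end{equation}

\emph{Step 3.} We show that $\P(|F_\pm-\E F_\pm|>3\epsilon R_n)$ is negligible. Let $A=(\log n)^2$ and $B=\{|m|\le As\}$. Define $F'_\pm$ by replacing $\chi_+$ and $\chi_-$ with $\I\{m\ge0\}$ outside $B$. By Lemma \ref{noise}(a), $\E|F_\pm-F'_\pm|\le Ce^{-A}$, which is negligible. So it suffices to bound $\P(|F'_\pm-\E F'_\pm|>\epsilon R_n)$.

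Moving one observation from $z$ to $z'$ changes $F'_\pm$ by at most $v(z)+v(z')$, where
\[
v(z)=\frac1{\epsilon sn}\int_Bg(y)|K_H(y-z)|\,dy .
\]
We apply Lemma \ref{bern}, allowing constants to depend on $\epsilon$. If $As\ge\delta/2$, then $\|v\|_\infty\le CA/n$ and $R_n\ge c_1A^{-p-1}$, so the resulting bound is negligible.

If $As<\delta/2$, then $B\subset\cI$. From (\ref{omega}) and (\ref{Rorder}) we get $n\E v(X_1)\le CA^{p+1}R_n/s$ and
\[
v(z)\le CA^ps^2\int_{-A}^A\int_\cM(s+|b(x)|)^p\,\big|K\big(H^{-1}(Y(x,u)-z)\big)\big|\dH(x)\,du .
\]
For fixed $u$, the set of $x$ with $\|Y(x,u)-z\|\le h^{1/2}$ has measure at most $Ch^{(d-1)/2}$. For all other $x$, the kernel factor is at most $Ch^{a/2}$. Its integral over $\cM$ is thus at most $Ch^{a_1}$, where $a_1=\min(d-1,a)/2>0$. For any $\theta>0$,
\[
s(s+|b|)^p\le\theta(s+|b|)^{p+1}+\theta^{-p}s^{p+1}.
\]
Taking $\theta=h^{a_1/(p+1)}$ gives $\|v\|_\infty\le CA^{p+1}\theta sR_n$. Lemma \ref{bern} now bounds the probability by
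\[
2\exp\big\{-c_1A^{-2p-2}h_n^{-a_1/(p+1)}\big\},
\]
which is negligible by the condition on $h_n$.

A union bound over the net, the Borel--Cantelli lemma and (\ref{meanF}) show that the upper limit of the supremum in the theorem is almost surely at most $C\sqrt\epsilon$. Here $C$ does not depend on $\epsilon$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{oracle}]
By (\ref{bias}) and (F2), $R_n/\wt R_n\to1$ uniformly on $\cB_n'$. By Theorem \ref{unif}, the same holds almost surely for $D_n/\wt R_n$. The function $H_1\mapsto n^{2\nu/(d+2\nu)}\wt R_n(n^{-1/(d+2\nu)}H_1)$ is continuous and positive, and does not depend on $n$. Hence $\wt R_n(\wh H)/\wt R_n(\wt H)\to1$ in probability. Since $\wt H$ minimizes $\wt R_n$ and $\P(\wh H\in\cB_n')\to1$, the result follows.
\end{proof}

\section{Appendix}

The following three facts are standard. Bounds like the first were used for Poisson approximation by Borisov and Ruzankin (2002).

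\begin{lemma}\label{ratio}
Let $O\subset\R^d$ depend on $n$, with $\pi_n=\P(X_1\in O)\le3/4$. The law of the i.i.d.\ sample restricted to $O$ has a density $\Lambda$ with respect to the law of the Poisson sample restricted to $O$, and $\Lambda\le\{1+o(1)\}(1-\pi_n)^{-1/2}$.
\end{lemma}

\begin{proof}
The i.i.d.\ sample is the Poisson sample conditioned to have $n$ points. On configurations with $k$ points in $O$, we therefore have
\[
\Lambda=\frac{\P\{\mathrm{Poisson}(n(1-\pi_n))=n-k\}}{\P\{\mathrm{Poisson}(n)=n\}} .
\]
By Stirling's formula, the largest atom of the Poisson law with mean $\mu\to\infty$ is asymptotic to $(2\pi\mu)^{-1/2}$.
\end{proof}

\begin{lemma}\label{bern}
Suppose that $F=F(X_1,\dots,X_n)$ changes by at most $v(z)+v(z')$ when one argument is moved from $z$ to $z'$, where $v\ge0$ is bounded. Then, for $t>0$,
\[
\P(|F-\E F|>t)\le2\exp\Big\{-\frac{t^2}{\|v\|_\infty(8n\E v(X_1)+2t)}\Big\}.
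\]
\end{lemma}

\begin{proof}
The $i$th Doob martingale difference is bounded by $v(X_i)+\E v(X_1)\le2\|v\|_\infty$. Its conditional variance is at most $4\|v\|_\infty\E v(X_1)$. Apply the martingale Bernstein inequality of Freedman (1975). It gives the bound $2\exp\{-t^2/(2\sigma^2+2at/3)\}$ when the differences are bounded by $a$ and their conditional variances add up to at most $\sigma^2$.
\end{proof}

\begin{lemma}[Mehler's formula and Hoeffding's identity]\label{mehler}
Let $(Z,Z')$ be standard bivariate normal with correlation $\varrho$, and put $\Gamma_\varrho(u,u')=\P(Z\le u,Z'\le u')-\Phi(u)\Phi(u')$. Then
\[
\Gamma_\varrho(u,u')=\sum_{k\ge1}\frac{\varrho^k}{k!}\phi^{(k-1)}(u)\phi^{(k-1)}(u').
\]
The absolute values of the terms add up to at most $|\varrho|\{\Phi(u)\Phi(-u)\Phi(u')\Phi(-u')\}^{1/2}$. If $F$ is locally absolutely continuous and $F'$ grows at most polynomially, then
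\[
\Cov(F(Z),F(Z'))=\iint F'(u)F'(u')\Gamma_\varrho(u,u')\,du\,du' .
\]
\end{lemma}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Beirlant, J. and Mason, D. M. (1995). On the asymptotic normality of $L_p$-norms of empirical functionals. \emph{Math. Methods Statist.} 4, 1--19.
\item Borisov, I. S. and Ruzankin, P. S. (2002). Poisson approximation for expectations of unbounded functions of independent random variables. \emph{Ann. Probab.} 30, 1657--1680.
\item Cadre, B. (2006). Kernel estimation of density level sets. \emph{J. Multivariate Anal.} 97, 999--1023.
\item Doss, C. R. and Weng, G. (2018). Bandwidth selection for kernel density estimators of multivariate level sets and highest density regions. \emph{Electron. J. Stat.} 12, 4313--4376.
\item Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.
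\item Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Ann. Probab.} 16, 305--312.
\item Marron, J. S. and H\"ardle, W. (1986). Random approximations to some measures of accuracy in nonparametric curve estimation. \emph{J. Multivariate Anal.} 20, 91--113.
\item Mason, D. M. and Polonik, W. (2009). Asymptotic normality of plug-in level set estimates. \emph{Ann. Appl. Probab.} 19, 1108--1142.
\item Qiao, W. (2020). Asymptotics and optimal bandwidth for nonparametric estimation of density level sets. \emph{Electron. J. Stat.} 14, 302--344. arXiv:1707.09697.
\item Samworth, R. J. and Wand, M. P. (2010). Asymptotics and optimal bandwidth selection for highest density region estimation. \emph{Ann. Statist.} 38, 1767--1792.
\item Stone, C. J. (1984). An asymptotically optimal window selection rule for kernel density estimates. \emph{Ann. Statist.} 12, 1285--1297.
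\end{list}

\end{document}
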